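\documentclass[11pt]{article}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb,amsthm,microtype}
\usepackage[hidelinks]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\cH}{\mathcal H}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\title{The Size of Spectrahedral Representations for Hyperbolic Polynomials with Separated Roots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Kummer and Netzer showed that strictly hyperbolic polynomials have
spectrahedral hyperbolicity cones, without a bound on the size of the
matrices. We prove that size $(n/\delta)^{O(n)}$ suffices for a
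polynomial in $n+1$ variables whose normalized roots are at least
$\delta$ apart. For $\delta\le1/(4n^2)$ this is optimal up to the
constant in the exponent. In fixed dimension, every hyperbolic
polynomial of degree $d$ thus has an explicit
$\varepsilon$-perturbation whose cone is described exactly by a linear
matrix inequality of size polynomial in $d$ and $1/\varepsilon$.
\end{abstract}

\begin{quote}
\small
\noindent\textbf{AI Declaration.}
This paper, including its proofs, was written by an artificial
intelligence system. It has not been refereed.
\end{quote}

\section{Introduction}

\subsection{Hyperbolicity cones and the size of their representations}

Let $h\in\R[x_0,\ldots,x_n]$ be a form of degree $d$ with $h(e)=1$,
where $e=(1,0,\ldots,0)$. Throughout we assume $n,d\ge2$ and write
$x=(x_0,x')$. The form is \emph{hyperbolic} if $t\mapsto h(t,x')$ has
$d$ real roots
\[
 \lambda_1(x')\ge\cdots\ge\lambda_d(x')
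\]
for each $x'\in\R^n$, and \emph{strictly hyperbolic} if they are
distinct for $x'\ne0$. Its \emph{hyperbolicity cone}
\[
 C=\{x\in\R^{n+1}\mid x_0\ge\lambda_1(x')\}
\]
is convex \cite{Garding}. A \emph{spectrahedral representation of size
$s$} is a pencil $M(x)=\sum_ix_iM_i$ of Hermitian $s\times s$ matrices
with $C=\{x\mid M(x)\ge0\}$. It converts optimization over $C$ into a
semidefinite program whose cost depends on $s$.

For $n=2$ there is always a representation of size $d$. This follows
from the conjecture of Lax \cite{Lax}, proved in \cite{HV,LPR}. The
generalized Lax conjecture predicted a representation of some size for
every $n$. It has recently been disproved \cite{OpenAI1}, even if
auxiliary variables are allowed \cite{OpenAI2}. Cones with smooth
boundary do have representations with auxiliary variables
\cite{NS,Scheiderer}. Building on \cite{KummerBezout}, Kummer and
Netzer \cite{KN} reported a proof that strictly hyperbolic polynomials
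need no auxiliary variables. These polynomials are open and dense among
the hyperbolic ones \cite{Nuij}.

The proof in \cite{KN} uses the Stone--Weierstrass theorem and several
compactness arguments, and it gives no estimate for $s$. Lower bounds
are known for quadratic cones \cite{KummerSize}, and there are cones
of degree $d$ that require size $(n/d)^{\Omega(d)}$ \cite{RRSW}. These
results leave open whether the generic theorem can produce
representations of polynomial size, even in four variables.

We bound the size in terms of a single condition number. For
$0<\delta\le1$, call a hyperbolic form $h$ \emph{$\delta$-separated} if
\[
 |\lambda_j(x')|\le\|x'\|\quad(j\le d),\qquad
 \lambda_j(x')-\lambda_{j+1}(x')\ge\delta\|x'\|\quad(j<d)
\]
for all $x'\in\R^n$. After rescaling $x'$, each strictly hyperbolic
polynomial is $\delta$-separated for some $\delta$. Note that
$d\le3/\delta$.

\begin{theorem}\label{thm:main}
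There is an absolute constant $\gamma$ with the following property.
For every $\delta$-separated polynomial $h$ in $n+1$ variables there is
a real symmetric pencil $M$ of size at most $(n/\delta)^{\gamma n}$
such that
\[
 C=\{x\in\R^{n+1}\mid M(x)\ge0\},\qquad M(e)>0,\qquad h\mid\det M.
\]
\end{theorem}

In fixed dimension the size is therefore polynomial in $1/\delta$. The
complex singularities of $h$ play no role. The order of the exponent
cannot be improved.

\begin{theorem}\label{thm:lower}
For $\delta\le1/(4n^2)$, there is a $\delta$-separated polynomial in
$n+1$ variables whose cone has no spectrahedral representation of size
less than $\delta^{-n/8}$. In this range, the size needed in the worst
case is thus $\delta^{-\Theta(n)}$.
\end{theorem}

A small explicit perturbation gives any hyperbolic polynomial a gap
that is inverse polynomial in the degree. This applies in particular
to the counterexamples mentioned above.

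\begin{theorem}\label{thm:smooth}
Let $h$ be hyperbolic, scaled so that $|\lambda_j(x')|\le\|x'\|/2$, and
let $0<\varepsilon\le1/2$. The degree-$d$ form
\[
 h_\varepsilon=\exp\Bigl(-\frac{\varepsilon^2}{2d^3}\,\|x'\|^2\,
 \partial_0^2\Bigr)h
\]
is hyperbolic, and its roots differ from those of $h$ by at most
$\varepsilon\|x'\|$. Its cone has a spectrahedral representation of
size $(nd/\varepsilon)^{O(n)}$.
\end{theorem}

If $d\ge n^2$, and $1/\delta$ or $1/\varepsilon$ is bounded by a fixed
power of $d$, the sizes in Theorems~\ref{thm:main}
and~\ref{thm:smooth} are polynomial in the number $\binom{n+d}{n}$ of
coefficients of $h$, with an exponent independent of $n$.

These results are quantitative: they do not enlarge the class of cones
known to be spectrahedral. We do not optimize $\gamma$, and we make no
claim of optimality for fixed $\delta$ and growing $n$.

\subsection{Overview of the proof}

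The framework comes from \cite{KN}. Let $X$ be the complex projective
zero set of $h$. One looks for a vector $\alpha(z,w)$ of biforms that
annihilates $z$ for $z,w\in X$, and for which
$a\cdot\alpha(z,\overline z)$ is positive on $X\setminus\{[a]\}$ for
each nonzero boundary point $a$. The pencil consists of the coefficient
matrices of $(z\cdot w)^N\alpha$ on $X$. We also take from \cite{KN}
the projection used at nonreal points, the division by the ideal of
$a$, and the subsequent correction by a Cauchy--Schwarz term. Our task
is to keep all degrees polynomial in $n/\delta$.

We first bound the curvature of the boundary from below in terms of
$\delta$. This makes the absence of lines, used in \cite{NS,KN},
quantitative.

Next we construct $\alpha$. The gradient of $h$ can vary by a factor
exponential in $d$ along the real zero set, which obstructs direct
estimates for the global B\'ezoutian field used in \cite{KN}. We
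instead write down one elementary field for each point of $X$. It
satisfies the annihilation identity everywhere, but it is positive and
well scaled only near its own point. We average these fields against a
polynomial kernel. The tails of the kernel are exponentially small, so
the growth of the local fields costs only polynomial degree.

We then extend positivity from $X$ to the ambient space. A multiple of
$|h|^2$ would again introduce an exponential condition number. We use
the squared distance from $z^{\otimes q}$ to the span of the tensor
powers of the zeros of $h$, which lies between $0$ and $1$ on the unit
sphere.

Finally we need an effective matrix version of the theorem of Quillen
\cite{Quillen} and Catlin--D'Angelo \cite{CD}. We obtain it by
inverting the averaging operator. This method is known from
\cite{Reznick,ToYeung,FangFawzi}; we include a short proof of the form
needed here.

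\section{The proof}

\subsection{Conventions and local charts}

Fix a $\delta$-separated $h$ and put
\[
 \kappa=n/\delta\ge2,\qquad r=\frac{\delta}{12d}.
\]
All constants implied by $O(\cdot)$ are absolute, and $c$ denotes
positive absolute constants. Thus $n$, $d$ and $1/r$ are at most
$\kappa^{O(1)}$.

Let $\hat X\subseteq\C^{n+1}$ and $X\subseteq\PP^n$ be the complex zero
sets of $h$, and let $K$ be the set of unit vectors in $\partial C$.
We write $z\cdot w=\sum_iz_iw_i$ and
$\langle z,w\rangle=z\cdot\overline w$. Unless stated otherwise, points
of $\PP^n$ are represented by unit vectors. We use the metric
\[
 \dist(z,w)=\min_{|\mu|=1}\|z-\mu w\|,\qquad\text{so that}\qquad
 |\langle z,w\rangle|=1-\tfrac12\dist(z,w)^2.
\]
For a unit vector $z$, the point $[z+u]$ has distance at most $2\|u\|$
from $z$.

We use the following form of the Helton--Vinnikov theorem
\cite{HV,LPR}. On each real subspace $W\ni e$ of dimension at most
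three there is a real symmetric $d\times d$ pencil $T$ with $T(e)=I$
and $h|_W=\det T$. The eigenvalues of $T(x)$ are $x_0-\lambda_j(x')$.
In particular $\|T(x)\|\le2\|x\|$.

This gives control over the roots at complex arguments.

\begin{lemma}\label{lem:roots}
The functions $\lambda_j$ are $1$-Lipschitz on $\R^n$. For real
$x',y'$, the roots of $h(t,x'+iy')$ lie in the closed discs of radius
$\|y'\|$ around the $\lambda_j(x')$. If these discs are disjoint, each
contains exactly one root. Moreover, $|h(z)|\le(2\|z\|)^d$ on
$\C^{n+1}$.
\end{lemma}
\begin{proof}
Write $h(t,\xi x'+\zeta y')=\det(tI-\xi A-\zeta B)$ with $A,B$ real
symmetric. For real $\xi,\zeta$ we have
$\|\xi A+\zeta B\|\le\|\xi x'+\zeta y'\|$. Weyl's inequality gives the
first claim. If $t$ has distance greater than $\|B\|$ from the spectrum
of $A$, then $tI-A-iB$ is invertible. This locates the roots, and
deforming $B$ to zero counts them. The last claim follows from
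$|z_0|+\|\Re z'\|+\|\Im z'\|\le2\|z\|$.
\end{proof}

For a nonzero real zero $b$ of $h$, put
\[
 h_b=\frac{h}{\partial_0h(b)},\qquad \nu_b=\nabla h_b(b).
\]
The covector $\nu_b$ depends only on $[b]$. The next lemma provides
charts of uniform size at the real points.

\begin{lemma}\label{lem:chart}
Let $b$ be a real unit vector with $b_0=\lambda_j(b')$.
\begin{enumerate}
\item[(a)] The function $\lambda_j$ extends holomorphically near $b'$,
and on the complex ball $\|z-b\|\le r$ we have
\[
 h_b(z)=(z_0-\lambda_j(z'))\,g_b(z),\qquad g_b(b)=1,\qquad
 \tfrac12\le|g_b|\le2,\qquad |h_b|\le1.
\]
On the ball $\|z\|\le2$ we have $|h_b|\le\kappa^{O(d)}$.
\item[(b)] For $\xi\in\C^n$ with $\xi\cdot b'=0$ and $\|\xi\|\le r/100$,
put
\[
 \phi_b(\xi)=(\lambda_j(b'+\xi),\,b'+\xi)\in\hat X.
\]
Then $\phi_b$ commutes with conjugation and
$\|\phi_b(\xi)-b\|\le3\|\xi\|$. The map $\xi\mapsto[\phi_b(\xi)]$ is
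bi-Lipschitz with absolute constants, and its image contains all points
of $X$ within distance $cr$ of $b$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\|b'\|\ge1/\sqrt2$. On the complex ball
$\|z'-b'\|\le\delta/8$, the discs of Lemma~\ref{lem:roots} are
disjoint. Hence all $\lambda_i$ extend holomorphically to it, and
\begin{equation}\label{eq:lip}
 |\lambda_i(z')-\lambda_i(b')|\le2\|z'-b'\|.
\end{equation}
For $i\ne j$, the factor $z_0-\lambda_i(z')$ has modulus at least
$\delta/2$ at $b$. On $\|z-b\|\le r$ it changes by at most $3r$, a
relative change of at most $1/(2d)$. This bounds $g_b$ and gives
$|h_b|\le6r\le1$. The global bound follows from
$|\partial_0h(b)|\ge(\delta/2)^{d-1}$.

By \eqref{eq:lip} and Cauchy's estimate, the derivative of $\lambda_j$
is bounded by an absolute constant on $\|z'-b'\|\le\delta/16$. A point
of $X$ within distance $cr$ of $b$ has a representative $z$ with
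$z'\cdot b'=\|b'\|^2$ and $\|z-b\|\le r/100$. By (a), it satisfies
$z_0=\lambda_j(z')$. These facts give (b).
\end{proof}

\subsection{Quantitative geometry of the zero set}

A real plane that almost touches the cone cannot carry an approximate
common kernel vector.

\begin{lemma}\label{lem:plane}
Let $P\subseteq\R^{n+1}$ be a two-dimensional subspace, and let $T$ be
a pencil as above on $P+\R e$. Suppose that $v\in\C^d$ is a unit vector
with $\|T(p)v\|\le\epsilon$ for all unit $p\in P$, and that
$T(p)\ge-\epsilon I$ for one such $p$. Then $\epsilon\ge\delta/8$.
\end{lemma}
\begin{proof}
Assume $\epsilon<\delta/8$. For each unit $p\in P$ there is an index
$j$ with $|p_0-\lambda_j(p')|\le\epsilon$. This forces $\|p'\|\ge1/2$,
so consecutive roots are at least $\delta/2>2\epsilon$ apart. Thus $j$
is unique and locally constant, hence constant on the unit circle of
$P$. Where $T(p)\ge-\epsilon I$ we have $j=1$. At the antipodal point
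we have $j=d$, because $\lambda_d(-p')=-\lambda_1(p')$. This
contradicts $d\ge2$.
\end{proof}

The first consequence is a quadratic lower bound for the normals of
all real sheets.

\begin{lemma}\label{lem:normal}
For $a\in K$ and real $b\in X$ we have
$\nu_b\cdot a\ge c\,\delta^2\dist(a,b)^2$.
\end{lemma}
\begin{proof}
For $a=\pm b$ both sides vanish. Otherwise let $P$ be the span of $a$
and $b$, and let the unit vector $v$ span $\ker T(b)$. Jacobi's formula
gives $\mu:=\nu_b\cdot a=v^*T(a)v$. Since $0\le T(a)\le2I$, we have
$\mu\ge0$ and $\|T(a)v\|^2\le2\mu$. In a unit vector $\xi a+\zeta b$
the coefficient $\xi$ has modulus at most $\sqrt2/\dist(a,b)$. So
Lemma~\ref{lem:plane} applies with $\epsilon=2\sqrt\mu/\dist(a,b)$.
\end{proof}

Each point of $\PP^n$ has a unit representative $z=x+iy$ with real
$x\perp y$ and $\|y\|\le\|x\|$. Put $\sigma(z)=\|y\|$, and let $P_z$ be
the real span of $x$ and $y$. The second consequence separates $P_z$
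from the cone with an explicit margin.

\begin{lemma}\label{lem:separate}
For each nonreal $z\in X$ there is a real unit vector
$\ell\in P_z^\perp$ with $\ell\cdot a\ge c\,\delta^3\sigma(z)^2$ for all
$a\in K$.
\end{lemma}
\begin{proof}
Write $\sigma=\sigma(z)$, take $T$ on $P_z+\R e$, and choose a unit
vector $v$ with $T(z)v=0$. For $p=\xi x+\zeta y\in P_z$ we then have
\[
 v^*T(p)v=0,\qquad T(p)v=(\zeta-i\xi)\,T(y)v.
\]
If $p$ is a unit vector, then $1\le\xi^2+\zeta^2\le\sigma^{-2}$.

Fix a unit $p\in P_z$ and let $-\mu$ be the least eigenvalue of $T(p)$,
so that $0\le\mu\le2$. From $0\le T(p)+\mu I\le4I$ we obtain
\[
 \|T(p)v\|^2+\mu^2=\|(T(p)+\mu I)v\|^2\le4\mu.
\]
Lemma~\ref{lem:plane} therefore applies with
$\epsilon=2\sqrt\mu/\sigma\ge\mu$. It gives
$p_0-\lambda_1(p')=-\mu\le-c\,\delta^2\sigma^2$. The function
$x_0-\lambda_1(x')$ is homogeneous, $2$-Lipschitz and nonnegative on
$C$. Consequently each $a\in C$ has Euclidean distance at least
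$c\,\delta^2\sigma^2\|a\|$ from $P_z$.

Consider the linear form $f(a)=a_0-\frac1d\sum_j\lambda_j(a')$. On $C$
it satisfies $f(a)\ge\delta\|a'\|/2$ and $|a_0|\le f(a)+\|a'\|$. Hence
\[
 \delta\|a\|/5\le f(a)\le2\|a\|\qquad(a\in C).
\]
The orthogonal projection of $C\cap\{f=1\}$ to $P_z^\perp$ is thus a
compact convex set at distance at least $c\,\delta^2\sigma^2$ from the
origin. Let $\ell$ be the direction of its point of least norm. Then
$\ell\cdot a\ge c\,\delta^2\sigma^2f(a)$ on $C$, which proves the claim.
\end{proof}

\subsection{An exact field of small degree}

A \emph{biform of degree $m$} is a polynomial in $(z,w)$ that is
homogeneous of degree $m$ in each of $z$ and $w$. It is determined by
its values at $w=\overline z$. A vector $\alpha$ of $n+1$ biforms of
degree $m$ is an \emph{exact field} if $\alpha(z,\overline z)$ is real
for all $z$ and
\[
 z\cdot\alpha(z,w)=0\qquad(z,w\in\hat X).
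\]
By conjugation, $w\cdot\alpha(z,w)$ then vanishes on
$\hat X\times\hat X$ as well.

At a real point, an exact field can be made from a divided difference
of $h$.

\begin{lemma}\label{lem:seed}
There is $\eta_0\ge\kappa^{-O(1)}$ such that each real $b\in X$ admits
an exact field $\alpha_b$ of degree $d$ with the following properties.
\begin{enumerate}
\item[(a)] $\|\alpha_b(z,w)\|\le\kappa^{O(d)}$ for all unit vectors
$z,w$.
\item[(b)] $\|\alpha_b(z,\overline z)\|\le\kappa^{O(1)}$ if
$\dist(z,b)\le\eta_0$.
\item[(c)] $a\cdot\alpha_b(z,\overline z)\ge\eta_0\dist(z,a)^2$ if
$a\in K$, $z\in X$ and $\dist(z,b)\le\eta_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $Z=(b\cdot w)z$ and $W=(b\cdot z)w$, and define
\[
 \beta=\int_0^1\nabla h_b\bigl(sZ+(1-s)W\bigr)\,ds,\qquad
 \alpha_b=(b\cdot z)(b\cdot w)\,\beta
 -\tfrac12\bigl(\beta\cdot(Z+W)\bigr)\,b.
\]
The entries of $\alpha_b$ are biforms of degree $d$. They have real
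coefficients and are symmetric in $z,w$. The field is exact because
\[
 z\cdot\alpha_b=\tfrac12(b\cdot z)\,\beta\cdot(Z-W)
 =\tfrac12(b\cdot z)\bigl(h_b(Z)-h_b(W)\bigr).
\]
Lemma~\ref{lem:chart}(a) and Cauchy's estimate give (a). If $z,w$ are
any vectors within $r/10$ of $b$, then $Z,W$ are within $r/2$ of $b$,
and so $\|\beta\|\le2/r$. Thus
\begin{equation}\label{eq:localbound}
 \|\alpha_b(z,w)\|\le\kappa^{O(1)}\qquad
 (\|z-b\|,\|w-b\|\le r/10),
\end{equation}
which gives (b). At $\tilde b=\phi_b(\xi)$ with $\xi$ real, Euler's
identity yields
\begin{equation}\label{eq:realvalue}
 \alpha_b(\tilde b,\tilde b)
 =(b\cdot\tilde b)^{d+1}g_b(\tilde b)\,\nu_{\tilde b}.
\end{equation}
The scalar factor here is at least $1/4$.

For (c), suppose first that $[a]=[\phi_b(\xi_a)]$ with
$\|\xi_a\|\le r/200$. Then $\xi_a$ is real. The function
\[
 F(\xi,\zeta)=a\cdot\alpha_b\bigl(\phi_b(\xi_a+\xi),\phi_b(\xi_a+\zeta)\bigr)
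\]
is holomorphic and bounded by $\kappa^{O(1)}$ for
$\|\xi\|,\|\zeta\|\le r/200$. By exactness it vanishes when $\xi=0$ or
$\zeta=0$. Cauchy's estimates give
\[
 \bigl|F(\xi,\overline\xi)-\xi^*E\xi\bigr|\le\kappa^{O(1)}\|\xi\|^3
 \qquad(\|\xi\|\le r/400),
\]
where $E$ is a real symmetric form on $(b')^\perp$. For real $\xi$,
equation \eqref{eq:realvalue} and Lemma~\ref{lem:normal} give
$F(\xi,\xi)\ge c\,\delta^2\|\xi\|^2$. Hence $E\ge c\,\delta^2I$. It
follows that there is $\rho\ge\kappa^{-O(1)}$ with
\[
 a\cdot\alpha_b(z,\overline z)\ge c\,\delta^2\dist(z,a)^2
\]
whenever $a\in K$ and $z\in X$ are both within distance $\rho$ of $b$.
Passing from $\phi_b$ to unit representatives changes only the absolute
constant, since $1/2\le\|\phi_b\|^{2d}\le2$.

If instead $\dist(a,b)>\rho$, we use $\alpha_b(b,b)=\nu_b$.
Lemma~\ref{lem:normal} and Cauchy's estimate for
\eqref{eq:localbound} show that
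\[
 a\cdot\alpha_b(z,\overline z)\ge c\,\delta^2\rho^2
 -\kappa^{O(1)}\dist(z,b)\qquad(\dist(z,b)\le r/20).
\]
A suitable $\eta_0\ge\kappa^{-O(1)}$ gives (c) in both cases.
\end{proof}

The projection field of \cite{KN} covers the remaining points.

\begin{lemma}\label{lem:local}
There is $\eta\ge\kappa^{-O(1)}$ such that every $\zeta\in X$ admits an
exact field $\alpha_\zeta$ of degree $d$ satisfying
\textup{(a)--(c)} of Lemma~\ref{lem:seed}, with $\zeta,\eta$ in place
of $b,\eta_0$. Moreover,
\begin{equation}\label{eq:crude}
 |a\cdot\alpha_\zeta(z,\overline z)|\le\kappa^{O(d)}\dist(z,a)^2
 \qquad(a\in K,\ z\in X).
\end{equation}
\end{lemma}
\begin{proof}
Write $\zeta=x+iy$ as before Lemma~\ref{lem:separate}, and put
$\sigma=\sigma(\zeta)$. Suppose $\sigma\le\eta_0/8$. By
Lemma~\ref{lem:roots}, some real zero $(\lambda_j(x'),x')$ lies within
Euclidean distance $2\sigma$ of $\zeta$. It defines a real $b\in X$
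with $\dist(\zeta,b)\le\eta_0/2$, and we take $\alpha_\zeta=\alpha_b$.

Now suppose $\sigma>\eta_0/8$. Choose $\ell$ for $\zeta$ by
Lemma~\ref{lem:separate}, and put
\[
 A=\frac{zw^T-wz^T}{2i},\qquad
 \alpha_\zeta=(z\cdot w)^{d-2}
 \bigl(A^2-\tfrac12\operatorname{tr}(A^2)I\bigr)\ell.
\]
For a unit vector $z$ and $w=\overline z$, the matrix in parentheses is
$\sigma(z)^2(1-\sigma(z)^2)$ times the orthogonal projection onto
$P_z^\perp$. Hence $\alpha_\zeta(z,\overline z)$ is real and
$z\cdot\alpha_\zeta(z,w)$ vanishes identically. The field is bounded by
an absolute constant on pairs of unit vectors, and
$\alpha_\zeta(z,\overline z)$ has an absolute Lipschitz constant on the
unit sphere. Since
$a\cdot\alpha_\zeta(\zeta,\overline\zeta)\ge c\,\delta^3\eta_0^4$ on
$K$, properties (a)--(c) hold with $\eta=c\,\delta^3\eta_0^4$.

For \eqref{eq:crude}, consider
$a\cdot\alpha_\zeta(\phi_a(\xi),\phi_a(\xi'))$. It is bounded by
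$\kappa^{O(d)}$ and vanishes when $\xi=0$ or $\xi'=0$. Applying
Schwarz's lemma in each variable bounds it by
$\kappa^{O(d)}\|\xi\|\|\xi'\|$. This proves \eqref{eq:crude} for
$\dist(z,a)\le cr$. For the other points it follows from (a).
\end{proof}

Let $d\omega$ be the invariant probability measure on the unit sphere
of $\C^{n+1}$, and put $N_q=\binom{n+q}{n}$. Schur's lemma gives
\begin{equation}\label{eq:schur}
 N_q\int\omega^{\otimes q}(\omega^{\otimes q})^*\,d\omega=I
 \qquad\text{on }\Sym^q(\C^{n+1}).
\end{equation}
For a unit vector $z$, the function
$k_q(z,\omega)=N_q|\langle z,\omega\rangle|^{2q}$ is therefore a
probability density in $\omega$. We use it to glue the local fields.

\begin{lemma}\label{lem:field}
There is an exact field $\alpha$ of degree $m\le\kappa^{O(1)}$ such
that $\|\alpha(z,\overline z)\|\le\kappa^{O(1)}$ for all unit vectors
$z$, and
\[
 a\cdot\alpha(z,\overline z)\ge\tfrac12\eta\dist(z,a)^2
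 \qquad(a\in K,\ z\in X).
\]
\end{lemma}
\begin{proof}
Choose a finite ordered $\eta/4$-net in $X$. For a unit vector
$\omega$, let $\alpha^\omega=\alpha_\zeta$, where $\zeta$ is the first
point of the net within distance $\eta/2$ of $\omega$. If there is
none, let $\alpha^\omega=0$. Define
\[
 \alpha(z,w)=N_l\int(z\cdot\overline\omega)^l(w\cdot\omega)^l\,
 \alpha^\omega(z,w)\,d\omega.
\]
This is an exact field of degree $m=l+d$, and
$\alpha(z,\overline z)=\int k_l(z,\omega)\alpha^\omega(z,\overline z)\,d\omega$.

Fix a unit vector $z$. The set where $\dist(z,\omega)>\eta/4$ has
$k_l$-mass at most
\[
 \tau=(l+1)^n\exp(-l\eta^2/16).
\]
For every other $\omega$, the field $\alpha^\omega$ is zero or belongs
to a net point within distance $\eta$ of $z$. If $z\in X$, the second
alternative always holds. Lemma~\ref{lem:local} now gives
\begin{align*}
 \|\alpha(z,\overline z)\|&\le\kappa^{O(1)}+\tau\kappa^{O(d)},\\
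 a\cdot\alpha(z,\overline z)&\ge
 \bigl((1-\tau)\eta-\tau\kappa^{O(d)}\bigr)\dist(z,a)^2
 \qquad(z\in X).
\end{align*}
Since $n$, $d$ and $1/\eta$ are at most $\kappa^{O(1)}$, some
$l\le\kappa^{O(1)}$ makes $\tau$ small enough for both claims.
\end{proof}

\subsection{From biforms to bounded operators}

Let $D$ be a square matrix of biforms of degree $m$ whose values
$D(z):=D(z,\overline z)$ are Hermitian. Write $\|D\|_\infty$ for its
largest operator norm on the unit sphere. On each great circle $D$ is
a trigonometric polynomial of degree at most $2m$. Bernstein's
inequality gives, for unit vectors $z,\omega$,
\begin{equation}\label{eq:bernstein}
 \|D(z)-D(\omega)\|\le\pi m\|D\|_\infty
 \sqrt{1-|\langle z,\omega\rangle|^2}
 \le\pi m\|D\|_\infty\dist(z,\omega).
\end{equation}
This estimate lets us invert the averaging at polynomial cost.

\begin{lemma}\label{lem:invert}
Let $m\ge1$, $0<\epsilon\le1$ and $q\ge40\,nm^2/\epsilon^2$. There is a
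Hermitian matrix $D^\sharp$ of biforms of degree $m$ with
$\|D^\sharp-D\|_\infty\le\epsilon\|D\|_\infty$ and
\[
 \|z\|^{2(q-m)}D(z)=N_q\int|\langle z,\omega\rangle|^{2q}
 D^\sharp(\omega)\,d\omega\qquad(z\in\C^{n+1}).
\]
\end{lemma}
\begin{proof}
The integral operator $\mathcal B$ with kernel $k_q$ commutes with the
unitary group. The representation of that group on $L^2(\PP^n)$ is
multiplicity free. Hence $\mathcal B$ preserves every
finite-dimensional invariant subspace, in particular the restrictions
of biforms of degree $m$. We have
\[
 \int k_q(z,\omega)\bigl(1-|\langle z,\omega\rangle|^2\bigr)\,d\omega
 =1-\frac{N_q}{N_{q+1}}=\frac{n}{n+q+1}.
\]
By \eqref{eq:bernstein} and Cauchy--Schwarz, $\mathcal B-I$ has norm at
most $\pi m\sqrt{n/q}\le\epsilon/2$ on the Hermitian matrices of such
biforms. The Neumann series shows that $D^\sharp=\mathcal B^{-1}D$ is as
required.
\end{proof}

Put
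\[
 \cH_q=\operatorname{span}\{z^{\otimes q}\mid z\in\hat X\}
 \subseteq\Sym^q(\C^{n+1}).
\]
Let $\Pi_q$ be the orthogonal projection onto $\cH_q^\perp$, and put
$\Psi_q(z)=\|\Pi_qz^{\otimes q}\|^2$. This function vanishes on $X$.
The next lemma shows that it detects the distance to $X$ regardless of
how small $h$ is nearby.

\begin{lemma}\label{lem:penalty}
Let $0<\rho\le r$ and $q\ge8nd^3/\rho^2$. For a unit vector $z$,
\begin{enumerate}
\item[(a)] $\Psi_q(z)\ge1/18$ if $\dist(z,X)\ge\rho$;
\item[(b)] $\Psi_q(z)\ge\dist(z,X)^2/32$ if $\dist(z,a)\le r/2$ for some
$a\in K$.
\end{enumerate}
\end{lemma}
\begin{proof}
View forms of degree $q$ as linear functionals on $\Sym^q(\C^{n+1})$,
with the dual norm. The form $f=h\cdot\langle\,\cdot\,,z\rangle^{q-d}$
annihilates $\cH_q$. Therefore $\Psi_q(z)\ge|h(z)|^2/\|f\|^2$.

Let $s=\rho/(2d)$, and let $L$ be the maximum of $|h|$ on the ball of
radius $s$ around $z$. Expand $h(tz+u)=\sum_jt^{d-j}f_j(u)$ for
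$u\in z^\perp$. By Cauchy's estimate, $|f_j|\le Ls^{-j}$ on the unit
sphere of $z^\perp$. Equation \eqref{eq:schur} for $z^\perp\cong\C^n$
gives $\|f_j\|^2\le n^jL^2s^{-2j}$. Hence
\[
 \|f\|^2=\sum_{j=0}^d\binom qj^{-1}\|f_j\|^2
 \le L^2\sum_{j=0}^d\Bigl(\frac{nd}{qs^2}\Bigr)^j\le2L^2,
\]
and so $\Psi_q(z)\ge|h(z)|^2/(2L^2)$.

In case (a), $h$ has no zero in the open ball of radius $\rho/2$ around
$z$. Factoring $h$ on each complex line through $z$ gives
$L\le(1+1/d)^d|h(z)|\le3|h(z)|$.

In case (b), choose the phase of $z$ so that $\|z-a\|\le r/2$.
Lemma~\ref{lem:chart} gives $L\le|\partial_0h(a)|$ and
\[
 |h_a(z)|\ge\tfrac12|z_0-\lambda_1(z')|\ge\tfrac14\dist(z,X).\qedhere
\]
\end{proof}

\subsection{A positive definite matrix of biforms}

For $a\in K$, put $u(z)=z-(a\cdot z)a$. This vector lies in the complex
hyperplane $a^\perp$, and for unit $z$ we have
\[
 \tfrac12\dist(z,a)^2\le\|u(z)\|^2\le\dist(z,a)^2.
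\]
We now divide the zero at $a$ out of the field $\alpha$ of
Lemma~\ref{lem:field}, while keeping a polynomial condition number.

\begin{lemma}\label{lem:matrix}
There is an integer $q_2$ with $m\le q_2\le\kappa^{O(1)}$ and the
following property. For each $a\in K$ there is a Hermitian matrix $D_a$
of biforms of degree $q_2-1$, acting on $a^\perp$, such that
\[
 \kappa^{-O(1)}I\le D_a(z)\le\kappa^{O(1)}I\qquad(\|z\|=1)
\]
and
\begin{equation}\label{eq:division}
 u(w)^*D_a(z,\overline w)\,u(z)
 =\langle z,w\rangle^{q_2-m}\,a\cdot\alpha(z,\overline w)
 \qquad(z,w\in\hat X).
\end{equation}
\end{lemma}
\begin{proof}
All parameters below are chosen independently of $a$.

\emph{Division.} Apply Lemma~\ref{lem:invert} to the scalar biform
$F=a\cdot\alpha$, with $\epsilon=1$ and $q_1=40nm^2$. Put
\[
 S=N_{q_1}\int F^\sharp(\omega)\,
 \omega^{\otimes q_1}(\omega^{\otimes q_1})^*\,d\omega.
\]
This Hermitian operator has norm at most
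$\|F^\sharp\|_\infty\le\kappa^{O(1)}$ by \eqref{eq:schur}. It satisfies
\[
 \langle Sz^{\otimes q_1},w^{\otimes q_1}\rangle
 =\langle z,w\rangle^{q_1-m}F(z,\overline w)
\]
for all $z,w$, since the two sides agree for $w=z$. Exactness shows that
$Sa^{\otimes q_1}$ is orthogonal to $\cH_{q_1}$.

For any $q$, let $R_q(z)\colon a^\perp\to\Sym^q(\C^{n+1})$ send $v$ to
the symmetrization of
\[
 \sum_{i=0}^{q-1}(a\cdot z)^i\,a^{\otimes i}\otimes v\otimes
 z^{\otimes(q-1-i)}.
\]
Its entries are forms of degree $q-1$, its norm is at most $q$ on the
unit sphere, and the sum telescopes to give
\[
 R_q(z)u(z)=z^{\otimes q}-(a\cdot z)^qa^{\otimes q}.
\]
Put $H(z,\overline w)=R_{q_1}(w)^*SR_{q_1}(z)$. Then $H$ satisfies
\eqref{eq:division} with $q_1$ in place of $q_2$. By
\eqref{eq:bernstein}, there is $L\le\kappa^{O(1)}$, with $L\ge1$, that
bounds both the norm and the Lipschitz constant of $H$ on the unit
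sphere. Lemma~\ref{lem:field} gives $u^*Hu\ge\frac12\eta\|u\|^2$ on $X$.

\emph{Positivity away from $X$.} Put $\epsilon_1=c\eta/L$, with $c$
small. Suppose that $z$ is a unit vector with
$\dist(z,X)\le\epsilon_1\|u(z)\|$. There is a unit $\zeta\in\hat X$ for
which both $\|z-\zeta\|$ and $\|u(z)-u(\zeta)\|$ are at most
$\epsilon_1\|u(z)\|$. Comparing with $\zeta$ shows that
$u^*Hu\ge\frac14\eta\|u\|^2$ at $z$.

For the other unit vectors, set $\rho=\epsilon_1r/4$ and choose
$q_2=\max(q_1,\lceil8nd^3/\rho^2\rceil)$. We claim that
\[
 \Psi_{q_2}(z)\ge\epsilon_1^2\|u(z)\|^2/32.
\]
If $\dist(z,a)\le r/2$, this follows from Lemma~\ref{lem:penalty}(b).
Otherwise $\|u(z)\|\ge r/4$, so $\dist(z,X)\ge\rho$, and
Lemma~\ref{lem:penalty}(a) applies.

Let $E(z,\overline w)=R_{q_2}(w)^*\Pi_{q_2}R_{q_2}(z)$. Since
$\Pi_{q_2}a^{\otimes q_2}=0$, we have $u^*Eu=\Psi_{q_2}$, and
$E(z,\overline w)u(z)=0$ for $z\in\hat X$. The matrix
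\[
 G=\langle z,w\rangle^{q_2-q_1}H+32(L+\eta)\epsilon_1^{-2}E
\]
therefore satisfies \eqref{eq:division}, and
\begin{equation}\label{eq:scalar}
 u^*Gu\ge\mu\|u\|^2\qquad(\|z\|=1),\qquad\text{where }\mu=\eta/4.
\end{equation}
Its norm and Lipschitz constant are bounded by some
$L'\le\kappa^{O(1)}$.

\emph{The remaining directions.} Let $z$ approach $a$ along $a+tv$, with
$v\in a^\perp$. Then \eqref{eq:scalar} gives $G(a)\ge\mu I$. Hence
$G(z)\ge\frac12\mu I$ whenever $\|u(z)\|\le\epsilon_2:=\mu/(4L')$.

If $\|u(z)\|>\epsilon_2$, decompose $v\in a^\perp$ as $v=v_1+v_2$ with
$v_1\in\C u(z)$ and $v_2\perp u(z)$. Then
\begin{align*}
 v^*Gv&\ge\mu\|v_1\|^2-2L'\|v_1\|\|v_2\|-L'\|v_2\|^2\\
 &\ge\tfrac12\mu\|v\|^2-L''\|v_2\|^2,
 \qquad L''=2L'^2/\mu+L'+\mu.
\end{align*}
Define
\[
 D_a=G+L''\epsilon_2^{-2}\langle z,w\rangle^{q_2-2}
 \bigl(\langle u(z),u(w)\rangle I-u(z)u(w)^*\bigr).
\]
The added matrix annihilates $u(z)$, so \eqref{eq:division} is
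preserved. For unit $z=w$ it is positive semidefinite, and its value on
$v$ is $L''\epsilon_2^{-2}\|u\|^2\|v_2\|^2$. Thus
$D_a(z)\ge\frac12\mu I$ on the whole unit sphere. The upper bound
follows from the choice of the parameters.
\end{proof}

\subsection{The matrix pencil}

One more inversion produces the positive semidefinite matrices.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:invert} and~\ref{lem:matrix}, there is a single
$q\le\kappa^{O(1)}$ such that for all $a\in K$,
\begin{equation}\label{eq:integral}
 \|z\|^{2(q-q_2)}D_a(z)=N_{q-1}\int|\langle z,\omega\rangle|^{2(q-1)}
 D_a^\sharp(\omega)\,d\omega,
\end{equation}
with $D_a^\sharp(\omega)>0$ for every unit vector $\omega$.

A biform of degree $q$ that is real at $w=\overline z$ defines a
Hermitian form on $\Sym^q(\C^{n+1})$. Restricting to $\cH_q$, we obtain
Hermitian operators $M(x)$ on $\cH_q$, linear in $x\in\R^{n+1}$, with
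\[
 \langle M(x)z^{\otimes q},w^{\otimes q}\rangle
 =\langle z,w\rangle^{q-m}\,x\cdot\alpha(z,\overline w)
 \qquad(z,w\in\hat X).
\]
Their size is at most $N_q\le(q+1)^n\le\kappa^{O(n)}$.

Fix $a\in K$. Let $U_\omega\colon\Sym^q(\C^{n+1})\to a^\perp$ be the
linear map with
$U_\omega z^{\otimes q}=\langle z,\omega\rangle^{q-1}u(z)$. Polarizing
\eqref{eq:integral} and using \eqref{eq:division} gives
\[
 \langle M(a)v,v\rangle=N_{q-1}\int
 (U_\omega v)^*D_a^\sharp(\omega)(U_\omega v)\,d\omega
 \qquad(v\in\cH_q).
\]
Thus $M(a)\ge0$, and its kernel consists of the vectors annihilated by
all $U_\omega$. The powers $\langle z,\omega\rangle^{q-1}$ span the
forms of degree $q-1$, and the entries of $u$ generate the ideal of the
line $\C a$. So the entries of the $U_\omega$ span all forms of degree
$q$ that vanish at $a$. We conclude that
\[
 M(a)\ge0,\qquad\ker M(a)=\C a^{\otimes q}\qquad(a\in K).
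\]

For $x'\ne0$, the boundary points $(\lambda_1(x'),x')$ and
$(\lambda_1(-x'),-x')$ are linearly independent, and their sum is a
positive multiple of $e$. Their matrices have different
one-dimensional kernels, so $M(e)>0$. Every $x\in\R^{n+1}$ can be
written as $x=y+te$ with $y=(\lambda_1(x'),x')$. The matrix $M(y)$ is
positive semidefinite and singular. Therefore $M(x)\ge0$ if and only if
$t\ge0$, that is, if and only if $x\in C$.

Since $\hat X$ is stable under conjugation, $\cH_q$ has a real
orthonormal basis. In this basis, the conjugate of $M(a)$ is again
positive semidefinite with kernel $\C a^{\otimes q}$. Exactness gives
$M(z)z^{\otimes q}=0$ for $z\in\hat X$, and the same identity holds for
the pencil with conjugated coefficients. We may thus replace each $M_i$
by its real part. Finally, $\det M$ vanishes on $\hat X$ and $h$ is
squarefree, so $h$ divides $\det M$.
\end{proof}

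\subsection{The lower bound and the perturbation}

The lower bound is the usual parameter count, applied near a product of
quadratic forms with equally spaced roots.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Choose an even $d$ with $1/(2\delta)\le d\le1/\delta$. Let
$\pm t_1,\ldots,\pm t_{d/2}$ be the $d$ equally spaced points of
$[-\frac12,\frac12]$, including its endpoints. Their spacing is
$1/(d-1)>\delta$. Hence all forms with $h(e)=1$ sufficiently close to
\[
 \prod_{j=1}^{d/2}\bigl(x_0^2-t_j^2\|x'\|^2\bigr)
\]
are $\delta$-separated. Since $n\ge2$, the irreducible ones among them
form a set of dimension $\binom{n+d}{n}-1\ge(d/n)^n$.

Suppose the cone of such an $h$ has a representation of size $s$. After
removing the common kernel of the matrices and applying a congruence,
we may assume $M(e)=I$. The polynomial $\det M$ vanishes on
$\partial C$, which is Zariski dense in $\hat X$. Thus $h\mid\det M$.
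These pencils have at most $ns^2$ real parameters, and each determinant
has finitely many divisors with value $1$ at $e$. By semialgebraic
dimension theory, some $h$ requires
\[
 ns^2\ge(d/n)^n\ge(2n\delta)^{-n}\ge\delta^{-n/2}.
\]
Since $n\le\delta^{-1/2}$, this gives
$s\ge\delta^{-(n-1)/4}\ge\delta^{-n/8}$. In the same range,
Theorem~\ref{thm:main} gives the upper bound $\delta^{-3\gamma n/2}$.
\end{proof}

The perturbation uses the classical repulsion of real roots under the
backward heat flow; compare \cite{CSV}.

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Let $f$ be a monic univariate polynomial of degree $d$ with simple real
roots, and put $f_s=\exp(-s\partial^2/2)f$. As long as the roots
$\lambda_1>\cdots>\lambda_d$ of $f_s$ remain simple, they are real and
satisfy
\[
 \dot\lambda_i=\sum_{j\ne i}\frac1{\lambda_i-\lambda_j}.
\]
At any time when $g=\lambda_i-\lambda_{i+1}$ is a smallest gap,
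\[
 \dot g=\frac2g-\sum_{j\ne i,i+1}
 \frac{g}{(\lambda_i-\lambda_j)(\lambda_{i+1}-\lambda_j)}
 \ge\frac2g\Bigl(1-\sum_{l=1}^{d-1}\frac1{l(l+1)}\Bigr)=\frac{2}{dg}.
\]
So the roots never collide, and all gaps at time $s$ are at least
$2\sqrt{s/d}$. It follows that $|\dot\lambda_i|\le d^{3/2}/(2\sqrt s)$,
and each root moves by at most $d^{3/2}\sqrt s$. By continuity, reality
of the roots and both bounds persist if $f$ has multiple real roots.

Apply this to $f(t)=h(t,x')$ with $\|x'\|=1$ and $s=\varepsilon^2/d^3$.
The roots move by at most $\varepsilon$, so $h_\varepsilon$ is
$(2\varepsilon/d^2)$-separated. Theorem~\ref{thm:main} gives the stated
size.
\end{proof}

\end{document}
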